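\documentclass[a4paper]{article}
\usepackage[left=2.7cm,right=2.7cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}

\title{Sharp A Priori Bounds for Polyharmonic Dirichlet Problems:\\ the Critical Modulus and the Brezis--Merle Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for uniform a priori bounds for the equation $(-\Delta)^m u=V(x)f(u)$ with Dirichlet conditions on an arbitrary smooth bounded domain of $\R^{2m}$. Here $f\geq0$ has regular exponential growth of order $p\in(0,2)$, and neither an energy bound nor a sign condition is imposed on $u$. The condition is that the modulus of continuity of the positive potentials $V$ be negligible with respect to an explicit modulus determined by $f$. For $f(t)=e^{t_+^p}$ and potentials in $C^{0,\alpha}$, the bounds hold exactly when $p<2\alpha$ or $p=2\alpha>1$. For the Liouville equation the critical modulus is $r^{1/2}$. At this modulus we construct solutions that blow up at the boundary while the potentials converge uniformly to a positive constant. This answers two questions of Brezis and Merle in the negative and identifies the exact regularity under which the answers become positive.
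\end{abstract}

{\small\noindent\textbf{Keywords:} a priori bounds, polyharmonic operator, Brezis--Merle problem, boundary blow-up, Green functions.

\noindent\textbf{2020 Mathematics Subject Classification:} 35B45, 35B44, 35J40, 35J08, 35J91.}

\tableofcontents

\section{Introduction}

This paper determines when uniform a priori bounds hold for the semilinear problem
\begin{equation}\tag{$P_V$}\label{P}
\begin{cases}
(-\Delta)^m u=V(x)f(u)&\text{in }\Omega,\\
\partial_\nu^j u=0&\text{on }\partial\Omega,\qquad j=0,\ldots,m-1.
\end{cases}
\end{equation}
Here $m\geq1$, the domain $\Omega\subset\R^n$ is smooth and bounded, $n=2m$, and $\nu$ is the exterior unit normal. Let $G$ be the Dirichlet Green function of $(-\Delta)^m$ in $\Omega$, and write $(G\star h)(x)=\int_\Omega G(x,y)h(y)\dd y$. By a \emph{solution} of \eqref{P} we mean a function $u\in L^\infty(\Omega)$ such that $u=G\star(Vf(u))$. Solutions belong to $C^1(\overline\Omega)$ and may change sign.

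We make the following assumption on the nonlinearity.
\begin{itemize}
\item[$(f)$] The function $f:\R\to[0,\infty)$ is continuous and is bounded on $(-\infty,0]$. For large $t$ it has the form $f=e^g$, with $g\in C^2$, $g'>0$ and
\[
\lim_{t\to+\infty}\frac{tg''(t)}{g'(t)}=p-1\qquad\text{for some }p\in(0,2).
\]
\end{itemize}
The model cases are $e^t$ and $e^{t_+^p}$, and $p=2$ would be the critical growth of the Trudinger--Moser--Adams inequality \cite{Adams}. By that inequality and elliptic regularity, weak solutions in $H_0^m(\Omega)$ are solutions in the above sense.

A \emph{modulus} is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. For $A\geq1$ we consider the class of potentials
\[
\cV(A,\omega):=\left\{V\in C(\overline\Omega):\ A^{-1}\leq V\leq A,\ \ |V(x)-V(y)|\leq A\,\omega(|x-y|)\right\}.
\]
The \emph{critical modulus} $\omega_f$ is defined near zero by
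\begin{equation}\label{omegaf}
\omega_f\left(f'(t)^{-1/n}\right):=\exp\left(-\frac{tf'(t)}{2nf(t)}\right)\qquad\text{for large }t.
\end{equation}
Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $\Omega\subset\R^{2m}$ be a smooth bounded domain, let $f$ satisfy $(f)$, and let $\omega$ be a modulus. The following statements are equivalent.
\begin{itemize}
\item[(i)] For every $A\geq1$ there is $C>0$ such that $\|u\|_{L^\infty(\Omega)}\leq C$ for every $V\in\cV(A,\omega)$ and every solution $u$ of \eqref{P}.
\item[(ii)] $\omega(r)/\omega_f(r)\to0$ as $r\to0^+$.
\end{itemize}
\end{theorem}

\begin{remark}
One always has $\omega_f(r)=r^{p/2+o(1)}$, so Lipschitz potentials give a priori bounds for every $p<2$. For $f(t)=e^t$ one finds $\omega_f(r)=r^{1/2}$. For $f(t)=e^{t_+^p}$, the function $\omega_f(r)$ is comparable to $r^{p/2}|\log r|^{(p-1)/(2n)}$. In this case \emph{(i)} holds with $\omega(r)=r^\alpha$, $0<\alpha\leq1$, if and only if
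\[
p<2\alpha\qquad\text{or}\qquad p=2\alpha>1.
\]
\end{remark}

The problem goes back to Brezis and Merle \cite{BM}. They proved interior bounds for sequences of solutions of $-\Delta u_k=V_ke^{u_k}$ vanishing on the boundary of a planar domain. They also showed that blow-up at the boundary can occur if one only assumes $0\leq V_k\leq b$ and $\int_\Omega e^{u_k}\leq C$. They asked whether $(u_k)$ is bounded in $L^\infty(\Omega)$ in the following situations (see also the introductions of \cite{BahL,MR}):
\begin{itemize}
\item[(Q1)] $V_k\geq0$, $V_k\to V$ in $C(\overline\Omega)$, and $\int_\Omega e^{u_k}\leq C$;
\item[(Q2)] $0<a\leq V_k\leq b$, with or without the assumption $\int_\Omega e^{u_k}\leq C$.
\end{itemize}
When the gradients of the potentials are controlled, positive results follow from moving planes \cite{dFLN,ChenLi} or, under a mass bound, from the Pohozaev identity \cite{BahL}. In the disc, Bahoura \cite{BahH} treated H\"older exponents above $1/2$ when the mass stays below $24\pi$, and asked about the exponent $1/2$. His notes \cite{BahN} assert counterexamples with continuous, non-H\"older potentials; we make no use of them.

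For $m\geq2$ the Green function may change sign, and moving planes are not available on general domains. Reichel and Weth \cite{RW} obtained a priori bounds for power nonlinearities. For exponential nonlinearities, Robert and Wei \cite{RobertWei} and Martinazzi and Petrache \cite{MP} excluded boundary blow-up in mean field equations under a mass bound. Mancini and Romani \cite{MR} proved uniform bounds for growth up to $e^{ct}$ in two situations: in a ball, under a monotonicity condition near the boundary, and in general domains, for solutions satisfying a prescribed bound on $\int_\Omega Vf(u)$. They left faster growth open. Do \'O, Sani and Silva obtained further bounds in the four-dimensional ball \cite{dOSS1}, and then proved the sharp linear Brezis--Merle inequality for every $m$ and every smooth domain \cite{dOSS2}.

For the nonlinearities in $(f)$, Theorem \ref{main} removes the restriction to balls, the monotonicity condition and the energy bound, and it covers every order of growth below the critical one. To our knowledge, the bound on general domains is new even for $\Delta^2u=e^u$, and the characterization is new even for $-\Delta u=Ve^u$. The critical order $p=2$ is not treated here.

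\subsection{Main ideas of the proof and boundary blow-up}

Set $c_m:=[2^{2m-1}\pi^m(m-1)!]^{-1}$ and $\Lambda_m:=n/c_m$. To a large height $t$ we associate
\begin{equation}\label{scales}
\kappa:=\frac1{g'(t)},\qquad L:=tg'(t),\qquad \mu:=f'(t)^{-1/n},\qquad \varepsilon:=e^{-L/(2n)},\qquad \delta:=\frac\mu\varepsilon .
\end{equation}
Thus $\omega_f(\mu)=\varepsilon$. A peak of height $t$ has width $\mu$ and mass close to $2\Lambda_m\kappa$. We first prove that such a peak can only occur at distance $O(\delta)$ from the boundary (Proposition \ref{universal}). This estimate is in the spirit of the sharp $\sup+\inf$ inequalities of \cite{BLS,ChenLin}.

The substitute for moving planes is a pointwise inequality for $G$. Near the boundary, $G(x,y)$ increases at a definite rate when \emph{both} points move inward (Proposition \ref{green}). Inserted in a Pohozaev identity, this produces a positive quadratic form in $Vf(u)$, which controls all the peaks at once. This is why no bound on their number or total mass is needed. Roughly speaking, the boundary repels a peak with a force of order $1/\delta$, while the potential exerts a force of order at most $\omega(\mu)/\mu$. The two can balance only if $\omega(\mu)\geq c\,\omega_f(\mu)$. The next theorem shows that they do balance at this threshold.

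\begin{theorem}\label{blowup}
Let $f$ satisfy $(f)$. There is $\lambda_0=\lambda_0(\Omega,f)>0$ with the following property. Let $0<\lambda\leq\lambda_0$ and $\gamma_k\to+\infty$, and let $\kappa_k,\mu_k,\varepsilon_k$ be given by \eqref{scales} with $t=\gamma_k$. After passing to a subsequence, there is $C_0>0$ such that, for every $J\geq1$, all distinct points $z_1,\ldots,z_J\in\partial\Omega$ and all sufficiently large $k$, there exist $V_k\in C^1(\overline\Omega)$ and a solution $u_k$ of $(P_{V_k})$ satisfying
\begin{gather}
\|V_k-\lambda\|_{L^\infty}+\mu_k\|\nabla V_k\|_{L^\infty}\leq C_0\varepsilon_k,\label{Vk}\\
\left|\int_\Omega V_kf(u_k)\dd x-2\Lambda_mJ\kappa_k\right|\leq C_0(1+\kappa_k).\label{massk}
\end{gather}
Moreover, $u_k(\xi_{j,k})=\gamma_k$ at points $\xi_{j,k}\to z_j$, and $V_k=\lambda$ outside $\bigcup_jB(\xi_{j,k},C_0\mu_k)$.
\end{theorem}

For the Liouville nonlinearity, these theorems settle (Q1) and (Q2) in every order and on every smooth domain.

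\begin{corollary}\label{BMcor}
Let $f(t)=e^t$.
\begin{itemize}
\item[(i)] For every small $\lambda>0$ there are potentials $V_k\to\lambda$ in $C(\overline\Omega)$, bounded in $C^{0,1/2}(\overline\Omega)$, and solutions $u_k$ of $(P_{V_k})$ such that $\int_\Omega e^{u_k}\leq C$ and $\max u_k\to+\infty$. There are also such potentials and solutions with $\int_\Omega e^{u_k}\to+\infty$ instead.
\item[(ii)] Let $\omega(r)=o(r^{1/2})$ be a modulus. Suppose that $0\leq V\leq A$, that $|V(x)-V(y)|\leq A\omega(|x-y|)$, and that $u$ solves \eqref{P}. If either $V\geq A^{-1}$ or $\int_\Omega e^u\leq A$, then $\|u\|_{L^\infty(\Omega)}\leq C(\Omega,A,\omega)$.
\end{itemize}
\end{corollary}

We also obtain the following information on the Gelfand problem in domains where no maximum principle holds.

\begin{corollary}\label{gelfand}
Let $f>0$ satisfy $(f)$, and let $V\in\cV(A,\omega)$ with $\omega=o(\omega_f)$. Then $(P_{\lambda V})$ has no solution for large $\lambda$ and at least two solutions for small $\lambda>0$. For each $\lambda_1>0$, the solutions with $\lambda\geq\lambda_1$ are uniformly bounded.
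\end{corollary}

\subsection{Outline of the paper and notation}

Section \ref{s2} contains the linear estimates, and Section \ref{s3} computes the mass of a peak. The implication (ii)$\Rightarrow$(i) of Theorem \ref{main} is proved in Sections \ref{s4} and \ref{s5}. Theorem \ref{blowup} and the converse implication are proved in Section \ref{s6}, and the corollaries in Section \ref{s7}.

We write $d(x):=\operatorname{dist}(x,\partial\Omega)$, $B_R:=B(0,R)$, $F(t):=\int_0^tf$, and
\[
Q(x):=B\left(x,\tfrac12d(x)\right),\qquad \rho(x,y):=d(x)+d(y)+|x-y|,\qquad \Theta(x,y):=\frac{d(x)^md(y)^m}{\rho(x,y)^n}.
\]
Note that $\Theta\leq1$, and that $\Theta\geq c(m)>0$ on $Q(x)\times Q(x)$. We fix a smooth vector field $X$ on $\R^n$ which equals $\nabla d$ in $\Omega$ near $\partial\Omega$, and a function $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$. The letters $c,C$ denote positive constants that do not depend on the solution or on the index of a sequence.

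\section{Green function estimates and a weighted $L^1$ inequality}\label{s2}

The function $G$ is symmetric and is smooth in $\overline\Omega\times\overline\Omega$ off the diagonal. We use the estimate of Mayboroda and Maz'ya \cite[Theorem 3.1]{MM},
\begin{equation}\label{MM}
|G(x,y)|\leq C_\Omega\log\left(1+\frac{\min\{d(x),d(y)\}}{|x-y|}\right).
\end{equation}
We also use the standard local estimates \cite{ADN,GGS}. If $(-\Delta)^mv=0$ in $\Omega\cap B(x,r)$ and $v$ satisfies the Dirichlet conditions on $\partial\Omega\cap B(x,r)$, then $|\nabla^iv|\leq C_ir^{-i-n}\|v\|_{L^1(\Omega\cap B(x,r))}$ in $\Omega\cap B(x,r/2)$. The constants are uniform for $r\leq\operatorname{diam}\Omega$, and for all $r$ in a half-space.

In the next proposition, the upper bounds are known \cite{DS}. So is \eqref{G3}; see \cite{GRS} for $m=2$ and \cite{Pulst} in general. We prove them along with \eqref{G4} by the rescaling method of Grunau and Robert \cite{GR}. Define
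\[
K(x,y):=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y).
\]

\begin{proposition}\label{green}
For all distinct $x,y\in\Omega$,
\begin{gather}
|G|+d(x)|\nabla_xG|\leq C\Theta\qquad\text{if }y\notin Q(x),\label{G1}\\
\left|G-c_m\log\frac{d(x)}{|x-y|}\right|+d(x)\left|\nabla_xG+c_m\frac{x-y}{|x-y|^2}\right|\leq C\qquad\text{if }y\in Q(x),\label{G2}\\
G\geq c\Theta-Cd(x)^md(y)^m,\label{G3}\\
K\geq\bigl(c\Theta-Cd(x)^md(y)^m\bigr)\left(\frac1{d(x)}+\frac1{d(y)}\right).\label{G4}
\end{gather}
In particular, $|\nabla_xG|\leq C/|x-y|$.
\end{proposition}

\begin{proof}
By \eqref{MM} and the local estimates, applied in each variable in turn, for every $a>0$ we have
\begin{equation}\label{der}
|\nabla_x^i\nabla_y^jG|\leq C_{i,j,a}\,\rho^{-i-j}\qquad\text{if }|x-y|\geq a\rho.
\end{equation}
Let $y\notin Q(x)$, so that $\rho\leq6|x-y|$. If $d(x)\leq|x-y|/4$, we apply Taylor's formula in $x$ from the nearest boundary point, where all $x$-derivatives of order less than $m$ vanish. Otherwise $d(x)$ is comparable to $\rho$. We treat $y$ in the same way, and \eqref{G1} follows from \eqref{der}.

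Let $y\in Q(x)$. The function $z\mapsto G(z,y)-c_m\log(d(x)/|z-y|)$ is polyharmonic in $B(x,d(x))$, and the mean of its absolute value is bounded by \eqref{MM}. The local estimates give \eqref{G2}.

These two bounds imply
\[
G\geq-C\Theta,\qquad |K|\leq C\Theta\left(\frac1{d(x)}+\frac1{d(y)}\right).
\]
Indeed, if $y\in Q(x)$ and $x\in Q(y)$, the singular terms of $K$ add up to the bounded quantity
\begin{equation}\label{sing}
-c_m\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\end{equation}
In the remaining cases $|x-y|\geq\frac13\max\{d(x),d(y)\}$, and the two terms of $K$ can be estimated separately. Since $\Theta\leq\rho_0^{-n}d(x)^md(y)^m$ when $\rho\geq\rho_0$, it now suffices to find $\rho_0,c>0$ such that
\begin{equation}\label{local}
G\geq c\Theta,\qquad K\geq c\Theta\left(\frac1{d(x)}+\frac1{d(y)}\right)\qquad\text{if }\rho\leq\rho_0.
\end{equation}
We take any sequence with $\rho_k:=\rho(x_k,y_k)\to0$ and show that the inequalities in \eqref{local} hold along a subsequence for some $c>0$.

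Translate a boundary point nearest to $x_k$ to the origin, rotate, and dilate by $1/\rho_k$. The resulting domains converge locally smoothly to $\R^n_+$. Denote by $G_k,d_k,X_k=\nabla d_k$ and $K_k$ the corresponding objects. The inequalities in \eqref{local} are invariant under this change, because $n=2m$. The images of $x_k,y_k$ subconverge to points $\xi,\eta$ with $\xi_n+\eta_n+|\xi-\eta|=1$.

Boggio's formula for the half-space (see \cite{GGS}) can be written as
\[
G_+(x,y)=\frac{c_m}2\int_0^b\frac{s^{m-1}}{1-s}\dd s,\qquad b:=\frac{4x_ny_n}{|x-y|^2+4x_ny_n}.
\]
Since $b/(1-b)=4x_ny_n/|x-y|^2$, it gives
\begin{equation}\label{half}
G_+\geq\frac{c_m}{2m}b^m,\qquad(\partial_{x_n}+\partial_{y_n})G_+=\frac{c_m}2b^m\left(\frac1{x_n}+\frac1{y_n}\right).
\end{equation}
By \eqref{der}, in normal coordinates $G_k$ subconverges smoothly up to the boundary, off the diagonal. By \eqref{MM} the convergence also holds in $L^1_{\rm loc}$. For a fixed pole, the limit differs from $G_+$ by a bounded polyharmonic function with zero Dirichlet data. This function vanishes, by the local gradient estimate with $r\to\infty$. Hence the limit is $G_+$. Moreover, $G_k-G_+$ is annihilated by the elliptic operator $(-\Delta_x)^m+(-\Delta_y)^m$, so it tends to zero in $C^1_{\rm loc}(\R^n_+\times\R^n_+)$, including on the diagonal.

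Suppose first that $\xi_n,\eta_n>0$. We have $X_k\to e_n$ in $C^1_{\rm loc}$, so the term \eqref{sing} formed with $X_k$ tends to zero. The desired inequalities then follow from \eqref{half}.

Suppose next that $\xi_n\eta_n=0$. Then $\xi\neq\eta$. By Taylor's formula, $\Gamma_k:=G_k/(d_k(x)d_k(y))^m$ converges in $C^1$ near $(\xi,\eta)$, and its limit is positive by \eqref{half}. This gives the first inequality. The second follows from
\[
K_k=d_k(x)^md_k(y)^m\left[m\left(\frac1{d_k(x)}+\frac1{d_k(y)}\right)\Gamma_k+O(1)\right],
\]
because $1/d_k(x)+1/d_k(y)\to+\infty$ along the sequence.
\end{proof}

For $0\leq h\in L^\infty(\Omega)$ we set
\[
w_h(x):=\int_\Omega\Theta(x,y)h(y)\dd y.
\]
The next lemma replaces the usual test with a positive first eigenfunction, which need not exist here.

\begin{lemma}\label{weighted}
There are a compact set $\Omega'\subset\Omega$ and $C>0$ such that
\[
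\int_\Omega hd^m\dd x\leq C\int_{\Omega'}(G\star h)_+\dd x\qquad\text{for all }0\leq h\in L^\infty(\Omega).
\]
\end{lemma}

\begin{proof}
Otherwise there are $h_k\geq0$ with $\int h_kd^m=1$ such that $u_k:=G\star h_k$ satisfies $(u_k)_+\to0$ in $L^1_{\rm loc}(\Omega)$. By \eqref{G1} and \eqref{G2}, $(u_k)$ is bounded in $W^{1,1}_{\rm loc}(\Omega)$. We may assume that $u_k\to u\leq0$ in $L^1_{\rm loc}(\Omega)$, and that $h_kd^m\dd x$ converges weakly to a probability measure $\sigma$ on $\overline\Omega$. Then $(-\Delta)^mu=d^{-m}\sigma$ in $\Omega$. Passing to the limit in \eqref{G3} gives
\[
0\geq u(x)\geq d(x)^m\left(c\int_{\overline\Omega}\rho(x,y)^{-n}\dd\sigma(y)-C\right)\qquad\text{for a.e. }x.
\]
Hence $|u|\leq Cd^m$, and by continuity the last integral is bounded for all $x\in\Omega$. Taking $x=z-r\nu(z)$ with $z\in\partial\Omega$, we get $\sigma(B(z,r))\leq Cr^n$ for small $r$. Since $\partial\Omega$ is covered by $O(r^{1-n})$ such balls, $\sigma(\partial\Omega)=0$.

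Let $u_r$ be the mollification of $u$ at scale $r$. In $\{d>r\}$ we have $u_r\leq0\leq(-\Delta)^mu_r$, and in the layer $\{2r\leq d\leq3r\}$ we have $|\nabla^ju_r|\leq C_jr^{m-j}$. Multiply $u_r$ by a cutoff at scale $r$ which vanishes for $d\leq2r$ and equals one for $d\geq3r$. The product $\psi_r\in C_c^\infty(\Omega)$ satisfies, by the Poincar\'e inequality,
\[
c\|\psi_r\|_{L^2}^2\leq\int_\Omega\psi_r(-\Delta)^m\psi_r\dd x\leq C\,|\{2r\leq d\leq3r\}|\leq Cr.
\]
Thus $u=0$, and so $\sigma(\Omega)=0$. This contradicts $\sigma(\overline\Omega)=1$.
\end{proof}

\section{The mass of a concentrating profile}\label{s3}

We first list some consequences of $(f)$ for the quantities in \eqref{scales}. Integration and l'H\^opital's rule give, as $t\to+\infty$ and locally uniformly in $s>0$,
\begin{equation}\label{rv}
\frac{g'(st)}{g'(t)}\to s^{p-1},\quad \frac{g(st)}{g(t)}\to s^p,\quad L\sim pg=t^{p+o(1)},\quad \kappa^2g''=O(1/L),\quad F\sim\kappa f.
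\end{equation}
Direct differentiation then gives
\begin{equation}\label{logder}
\frac{(\log\mu)'}{g'}\to-\frac1n,\qquad\frac{(\log\varepsilon)'}{g'}\to-\frac p{2n},\qquad\frac{(\log\delta)'}{g'}\to-\frac{2-p}{2n}.
\end{equation}
In particular, \eqref{omegaf} is meaningful and $\omega_f(r)=r^{p/2+o(1)}$. For large $t$, the numbers $\mu,\varepsilon,\delta$ lie between $e^{-CL}$ and $e^{-cL}$, whereas $t,\kappa,1/\kappa$ are bounded by powers of $L$. Also,
\[
\kappa L=t,\qquad f(t)=\kappa\mu^{-n},\qquad 2n\log(\delta/\mu)=L.
\]
Fix $t_0\geq1$ so large that, for $t\geq t_0$, the quotients in \eqref{logder} lie between two negative constants and $f(s)\leq f(t)$ for all $s\leq t$. Then, for $s,t\geq t_0$ and $a>0$,
\begin{equation}\label{compare}
\delta(s)\geq a\,\delta(t)\quad\Longrightarrow\quad f(s)\leq C_af(t)\ \text{ and }\ s\leq C_at.
\end{equation}

For a bounded, compactly supported function $q\geq0$ on $\R^n$, let
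\[
\cN q(z):=c_m\int\log\frac{|\zeta|}{|z-\zeta|}\,q(\zeta)\dd\zeta,\qquad\text{so that}\qquad\nabla\cN q(z)=-c_m\int\frac{z-\zeta}{|z-\zeta|^2}q(\zeta)\dd\zeta.
\]
The logarithm is bounded in absolute value by $\log(1+|z|)+\log_+|\zeta|^{-1}+\log_+|z-\zeta|^{-1}$. Hence
\begin{equation}\label{N1}
|\cN q(z)|\leq c_m\|q\|_{L^1}\log(1+|z|)+C\|q\|_{L^\infty}.
\end{equation}
We also have
\begin{equation}\label{N2}
\cN(q\mathbf 1_{B_{R_0}})(z)\leq-c_m\left(\int_{B_{R_0}}q\right)\log\frac{|z|}{2R_0}\qquad\text{for }|z|\geq2R_0.
\end{equation}

The mass of a peak will be multiplied by a logarithm of size $L$, so we need to know it up to an error $O(1/L)$. We use the integral form of the Pohozaev identity, as in \cite{Xu}. When a sequence $\gamma=\gamma_k\to+\infty$ is given, the quantities in \eqref{scales} are evaluated at $\gamma_k$ and the index is omitted.

\begin{lemma}\label{bubble}
Let $\gamma_k\to+\infty$, $N\geq2$ and $R:=L^N$. Let $q=q_k\geq0$ be compactly supported and bounded in $L^1\cap L^\infty(\R^n)$. Let $v=v_k\in C^1(B_R)$ satisfy $v(0)=0$, and let $a=a_k\to a_\infty\in(0,\infty)$. Assume that, uniformly in $B_R$,
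\[
\nabla v=\nabla\cN q+O(1/R),\qquad q=\bigl(a+O(1/L)\bigr)\frac{f(\gamma+\kappa v)}{f(\gamma)}.
\]
Then the following statements hold along a subsequence.
\begin{itemize}
\item[(i)] $q\to q_\infty$ locally uniformly, and $\int_{\R^n}q_\infty=2\Lambda_m$.
\item[(ii)] If $\limsup\int_{\R^n}q\leq2\Lambda_m$, then
\[
q\leq C(1+|z|)^{-2n+1/2}\ \text{ in }B_R,\qquad\int_{B_R}q=2\Lambda_m+O(1/L).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In $B_R$ we have $|\nabla v|\leq C$ and $v=\cN q+O(1)$. By \eqref{N1}, $|v|\leq C\log(2+|z|)\leq C\log L$. Taylor's formula and \eqref{rv} give $g(\gamma+\kappa v)-g(\gamma)=v+O(v^2/L)$. Therefore
\begin{equation}\label{qexp}
q=ae^v\left(1+O\bigl((1+v^2)/L\bigr)\right)\qquad\text{in }B_R.
\end{equation}
Along a subsequence, $v\to v_\infty$ and $q\to q_\infty=a_\infty e^{v_\infty}$ locally uniformly, with $M:=\int q_\infty\in(0,\infty)$. Since the kernel of $\nabla\cN$ vanishes at infinity,
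\[
\nabla v_\infty(z)=-c_m\int\frac{z-\zeta}{|z-\zeta|^2}q_\infty(\zeta)\dd\zeta.
\]
Put $Y_s(z):=\chi(z/s)z$ and $k_s(z,\zeta):=(Y_s(z)-Y_s(\zeta))\cdot(z-\zeta)/|z-\zeta|^2$. The kernel $k_s$ is bounded uniformly in $s$ and equals one on $B_s\times B_s$. Integration by parts and symmetrization give
\[
\int q_\infty\operatorname{div}Y_s=-\int q_\infty Y_s\cdot\nabla v_\infty=\frac{c_m}2\iint k_s(z,\zeta)q_\infty(z)q_\infty(\zeta).
\]
Letting $s\to\infty$, we get $nM=c_mM^2/2$. This proves (i).

Assume now that $\limsup\int q\leq2\Lambda_m$. Given $\eta>0$, there is $R_0$ such that, for large $k$, the mass of $q$ is at least $2\Lambda_m-\eta$ in $B_{R_0}$ and at most $2\eta$ outside. Apply \eqref{N2} to the first part and \eqref{N1} to the second. For $\eta$ small, this yields $e^v\leq C(1+|z|)^{-2n+1/2}$ in $B_R$, and the same bound for $q$. As $n\geq2$, it follows that
\[
\int_{B_R}(1+|z|)(1+v^2)e^v\leq C,\qquad\int_{B_R\setminus B_L}q\leq C/L.
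\]
Let $M_k:=\int_{B_R}q$. By \eqref{qexp},
\[
-\int qY_L\cdot\nabla v=a\int e^v\operatorname{div}Y_L+O(1/L)=nM_k+O(1/L).
\]
On the other hand, $|k_L|\leq CL/R\leq C/L$ when one variable lies outside $B_R$. Hence
\[
-\int qY_L\cdot\nabla v=\frac{c_m}2\iint k_L(z,\zeta)q(z)q(\zeta)+O(1/R)=\frac{c_m}2M_k^2+O(1/L).
\]
Since $M_k$ is bounded away from zero, (ii) follows.
\end{proof}

\section{A universal bound in terms of the distance to the boundary}\label{s4}

Let $u$ solve \eqref{P} with $V\geq A^{-1}$, and write $h:=Vf(u)$ and $w:=w_h$. Since $f$ is superlinear, $u_+\leq\eta h+C_\eta$ for every $\eta>0$. Lemma \ref{weighted} and \eqref{G3} therefore give
\begin{equation}\label{L1}
\int_\Omega hd^m\dd x\leq C,\qquad u\geq cw-Cd^m,
\end{equation}
with constants that depend only on $\Omega$, $f$ and the lower bound for $V$. For a measurable set $D\subset Q(x)$, we use \eqref{G2} on $D$ and \eqref{G3} off $D$ to obtain
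\begin{equation}\label{lower}
u(x)\geq\int_D\left(c_m\log\frac{d(x)}{|x-y|}-C\right)h(y)\dd y-Cd(x)^m.
\end{equation}

\begin{proposition}\label{universal}
Let $0<\alpha\leq1$ and $A\geq1$. There is $C>0$ such that every solution of \eqref{P} with $V\in\cV(A,r^\alpha)$ satisfies
\[
d(x)\leq C\,\delta(u(x))\qquad\text{whenever }u(x)\geq t_0.
\]
\end{proposition}

\begin{proof}
Suppose that there are potentials $V_k$ and solutions $u_k$ such that
\[
T_k:=\max_{\{u_k\geq t_0\}}\frac{d}{\delta(u_k)}\to+\infty.
\]
Let $x_k$ be a maximum point, $\gamma:=u_k(x_k)$ and $d_k:=d(x_k)=T_k\delta$. Then $\gamma\to+\infty$, and
\begin{equation}\label{logd}
\frac L{2n}\leq\log\frac{d_k}\mu=\frac L{2n}+\log T_k\leq CL.
\end{equation}
At each point of $Q(x_k)$, either $u_k<t_0$ or $\delta(u_k)\geq\delta(\gamma)/2$. By \eqref{compare} and \eqref{L1}, we have $f(u_k)\leq Cf(\gamma)$ and $w\leq C\gamma$ in $Q(x_k)$. Define
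\[
v(z):=\frac{u_k(x_k+\mu z)-\gamma}\kappa,\qquad q(z):=\frac{h(x_k+\mu z)}{f(\gamma)}\,\mathbf 1_{B_{L^3}}(z).
\]
By \eqref{logd}, $\mu L^3/d_k\to0$, so $q\leq C$. Apply \eqref{lower} at $x_k$ with $D=B(x_k,\mu s)$, $s\leq L^3$, and divide by $\kappa$:
\begin{equation}\label{lower2}
L+\frac{Cd_k^m}\kappa\geq\int_{B_s}\left(c_m\log\frac{d_k}{\mu|z|}-C\right)q(z)\dd z.
\end{equation}
Since $1/\kappa=L/\gamma=o(L)$, the choice $s=L^3$ gives $\limsup\int q\leq2n/c_m=2\Lambda_m$.

Let $|z|\leq L^2$ and $x=x_k+\mu z$. In the Green representation of $\nabla u_k(x)$ we use \eqref{G2} on $B(x_k,\mu L^3)\subset Q(x)$. Outside this ball, \eqref{G1} and \eqref{G2} give $|\nabla_xG|\leq C\Theta/(\mu L^3)$. Thus
\[
|\nabla v(z)-\nabla\cN q(z)|\leq\frac{C\mu}{d_k}+\frac{Cw(x)}{\kappa L^3}\leq\frac C{L^2}.
\]
Also $V_k(x)=V_k(x_k)+O((\mu L^2)^\alpha)=V_k(x_k)+O(1/L)$. Hence, along a subsequence, Lemma \ref{bubble}(ii) applies with $N=2$. Now \eqref{lower2} with $s=L^2$ and \eqref{logd} yield
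\[
L+\frac{Cd_k^m}\kappa\geq\left(2n-\frac CL\right)\log\frac{d_k}\mu-C\geq L+2n\log T_k-C.
\]
It follows first that $\log T_k=o(L)$, and so $d_k=T_k\delta\leq e^{-cL}$. Then $d_k^m/\kappa\to0$, and the same inequality shows that $T_k$ is bounded, a contradiction.
\end{proof}

\section{Uniform bounds up to the boundary}\label{s5}

Since $V$ need not be differentiable, we integrate by parts after regularizing it at a variable scale.

\begin{lemma}\label{ibp}
Let $V\in\cV(A,\omega)$, and let $r$ be a Lipschitz function on $\Omega$ with $0<r\leq d/2$. For every Lipschitz function $\Phi$ vanishing on $\partial\Omega$,
\[
\left|\int_\Omega VX\cdot\nabla\Phi\dd x\right|\leq C\int_\Omega\left[\left(1+\frac{\omega(r)}r\right)|\Phi|+\omega(r)|\nabla\Phi|\right]\dd x,
\]
where $C$ depends only on $\Omega$, $A$ and $\|\nabla r\|_{L^\infty}$.
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Let $\varphi$ be a standard mollifier and
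\[
V_r(x):=r(x)^{-n}\int\varphi\left(\frac{x-y}{r(x)}\right)V(y)\dd y.
\]
This operation preserves constants, so $|V-V_r|\leq A\omega(r)$ and $|\nabla V_r|\leq C\omega(r)/r$. Write $V=(V-V_r)+V_r$ and integrate the second term by parts. There is no boundary term, because $V_r$ is bounded and $\Phi=0$ on $\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (ii)$\Rightarrow$(i)]
Let $\tau:=p/8$. By (ii), $\omega(r)\leq Cr^{2\tau}$ for $r\leq\operatorname{diam}\Omega$, so Proposition \ref{universal} applies. We already know from \eqref{L1} that $u\geq-C$.

\emph{Step 1: pointwise estimates.} Let $d_0>0$ be a small constant. In this proof, the quantities in \eqref{scales} are functions of $x$, evaluated at
\[
\gamma(x):=\delta^{-1}\bigl(\min\{d(x),d_0\}\bigr),
\]
where $\delta^{-1}$ is the inverse function. Then $\mu\leq\min\{1,d/2\}$, and $\mu$ is Lipschitz by \eqref{logder}. Where $d\leq d_0$, we have
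\begin{equation}\label{rel}
\mu=d\,\omega_f(\mu),\qquad\gamma=2n\kappa\log(d/\mu).
\end{equation}
Proposition \ref{universal} and \eqref{compare} give $u\leq C\gamma(x)$ and $h\leq C\kappa(x)\mu(x)^{-n}$ in $Q(x)$. Set $M(x):=\int_{Q(x)}h$, so that $M\leq Cw$. Use \eqref{G1} and \eqref{G2}, and split $Q(x)$ at radius $r\leq d/2$ for $u$ and at radius $\mu$ for $\nabla u$. This gives
\begin{equation}\label{point}
u\leq Cw+c_mM\log\frac dr+C\kappa\left(\frac r\mu\right)^n,\qquad\mu|\nabla u|\leq C(w+\kappa).
\end{equation}
In particular, for each $d_1>0$ the functions $u,h,w,|\nabla u|$ are bounded on $\{d\geq d_1\}$ by a constant $C(d_1)$.

Let $E:=\{F(u)>d^{-\tau}\}$. On $E\cap\{d<d_0\}$ we have $\log F(u)\geq cg(\gamma)$ by \eqref{logder}, and hence $c\gamma\leq u\leq C\gamma$ by \eqref{rv}. With $r=\mu$, \eqref{point} and \eqref{rel} give $c\gamma\leq Cw\gamma/\kappa+C\kappa$. Since $\kappa/\gamma=1/L$ is small when $d_0$ is small, we conclude that $\kappa\leq Cw$. Using $F\sim f/g'$ and \eqref{rv}, we obtain
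\begin{equation}\label{onE}
\kappa\leq Cw,\qquad F(u)\leq Chw,\qquad\mu|\nabla u|\leq Cw\qquad\text{on }E\cap\{d<d_0\}.
\end{equation}
Off $E$ we have $|F(u)|\leq Cd^{-\tau}$ and $h\leq Cd^{-2\tau}$, because $u\geq-C$ and $f\leq C(1+F_+^2)$. The number $d_0$ is now fixed.

\emph{Step 2: the Pohozaev inequality.} Define
\[
I:=\int_\Omega\frac{hw}d\dd x.
\]
This is finite, since $h$ is bounded and $\Theta/d(x)\leq1/|x-y|$. By the symmetry of $G$, \eqref{G4} and \eqref{L1},
\begin{equation}\label{poh}
\int_\Omega VX\cdot\nabla F(u)=\frac12\iint K(x,y)h(x)h(y)\geq cI-C\int_\Omega hd^m\int_\Omega hd^{m-1}\geq cI-C\int_\Omega h.
\end{equation}
For $0<d_1<d_0$ put
\[
\eta(d_1):=\sup_{\{d<d_1\}}\left(d+\frac d\kappa+\frac{\omega(\mu)}{\omega_f(\mu)}\right).
\]
By (ii), $\eta(d_1)\to0$ as $d_1\to0$. Below, constants written $C$ do not depend on $d_1$. Since $d^{-2\tau}$ is integrable, \eqref{onE} gives
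\begin{equation}\label{hI}
\int_\Omega h\leq C(d_1)+C\eta(d_1)I.
\end{equation}

Write $F(u)=\Phi_1+\Phi_2$, where $\Phi_1:=(F(u)-d^{-\tau})_+$ and $\Phi_2:=\min\{F(u),d^{-\tau}\}$. Both functions are Lipschitz and vanish on $\partial\Omega$. We have $|\nabla\Phi_1|\leq C(h|\nabla u|+d^{-\tau-1})\mathbf 1_E$. Lemma \ref{ibp} with $r=\mu$, together with \eqref{onE} and \eqref{rel}, gives
\begin{align*}
\left|\int_\Omega VX\cdot\nabla\Phi_1\right|&\leq C(d_1)+C\int_{E\cap\{d<d_1\}}\left[\left(1+\frac{\omega(\mu)}\mu\right)hw+d^{\tau-1}\right]\\
&\leq C(d_1)+C\eta(d_1)I.
\end{align*}
Next, $|\Phi_2|\leq Cd^{-\tau}$ and $|\nabla\Phi_2|\leq Cd^{-\tau-1}+Cd^{-2\tau}|\nabla u|$. Lemma \ref{ibp} with $r=d/2$ and the bound $|\nabla_xG|\leq C/|x-y|$ give
\[
\left|\int_\Omega VX\cdot\nabla\Phi_2\right|\leq C\int_\Omega\left(d^{-\tau}+d^{\tau-1}+|\nabla u|\right)\leq C+C\int_\Omega h.
\]
Combining these estimates with \eqref{poh} and \eqref{hI}, we arrive at
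\begin{equation}\label{absorb}
I\leq C(d_1)+C\eta(d_1)I.
\end{equation}
Choosing $d_1$ small, we obtain uniform bounds for $I$ and $\int_\Omega h$.

\emph{Step 3: conclusion.} Since $\Theta\leq1$, we have $w\leq C$. Since $\Theta\geq c$ on $Q(x)\times Q(x)$, we also have $M(x)^2\leq Cd(x)I\leq Cd(x)$. Taking $r=\mu^2$ in \eqref{point}, we find
\[
u\leq C+Cd^{1/2}\log(d/\mu^2)+C/f(\gamma).
\]
The right-hand side is bounded, because $\log(1/\mu)\leq C\log(1/d)$ for small $d$.
\end{proof}

\begin{remark}
The constants in \eqref{absorb} depend on $\omega$ only through an upper bound for $\omega(r)/r^{2\tau}$. Thus, for $f(t)=e^t$ and $A^{-1}\leq V\leq A$, the bound also holds when the $C^{0,1/2}$ seminorm of $V$ is smaller than a constant depending on $\Omega$ and $A$. For such potentials this answers \cite[Question 2]{BahH}.
\end{remark}

\section{Boundary blow-up at the critical modulus}\label{s6}

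Gluing Liouville profiles is a classical way to construct concentrating solutions; see, for instance, \cite{dPKM}. For general $f$, the Liouville profile produces an error of order $1/L$, much larger than the error $\varepsilon$ allowed in \eqref{Vk}. We therefore begin with an exact radial profile.

\begin{lemma}\label{radial}
Let $\lambda>0$, $0<\theta<1$, $\gamma_k\to+\infty$ and $S:=\varepsilon^{\theta-1}$. There is $\beta>0$ such that, along a subsequence, there are radial functions $v=v_k$ and $q=q_k$ with
\[
v=\cN q,\qquad q=\lambda\frac{f(\gamma+\kappa v)}{f(\gamma)}\mathbf 1_{B_S},\qquad\frac{\theta\gamma}2\leq\gamma+\kappa v\leq\gamma\ \text{ in }B_S,
\]
and
\begin{equation}\label{qrad}
q\leq C(1+|z|)^{-n-\beta},\qquad\int_{\R^n}q=2\Lambda_m+O(1/L).
\end{equation}
\end{lemma}

\begin{proof}
Let $s_0:=-(1-\theta/2)L$, so that $\gamma+\kappa s_0=\theta\gamma/2$. Define $H(s):=f(\gamma+\kappa s)/f(\gamma)$ on $[s_0,0]$. Extend it by $H(s):=1$ for $s\geq0$ and by $H(s):=H(s_0)e^{s-s_0}$ for $s\leq s_0$. By \eqref{rv}, $(\log H)'\geq c$ a.e.\ on $(-\infty,0)$. Hence $P(s):=\int_{-\infty}^sH\leq CH(s)$ for $s\leq0$.

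Fix $p_1$ with $\max\{1,p\}<p_1<2$. For large $t$ the function $t^{1-p_1}g'(t)$ decreases. Therefore, for $\theta\gamma/2\leq t\leq\gamma$,
\[
g(\gamma)-g(t)\geq\frac L{p_1}\left(1-(t/\gamma)^{p_1}\right)\geq\frac{\gamma-t}{p_1\kappa}.
\]
It follows that $H(s)\leq e^{s/p_1}$ for all $s\leq0$.

Since $H$ is bounded and continuous, Schauder's theorem on the radial functions of $C(\overline{B_S})$ gives a solution of $v=\cN q$, $q=\lambda H(v)\mathbf 1_{B_S}$. The image under $\cN$ of a nonnegative radial function is radial, superharmonic and zero at the origin, hence nonpositive. In particular $v\leq0$. With $M:=\int q$, symmetrization and integration by parts give
\[
\frac{c_m}2M^2=-\int q\,z\cdot\nabla v=-\lambda\int_{B_S}z\cdot\nabla P(v)\leq n\lambda\int_{B_S}P(v)\leq CM.
\]
Thus $M\leq C$. By \eqref{N1}, for each fixed $N\geq2$ we have $v>s_0$ on $B_{L^N}\subset B_S$ when $k$ is large. So Lemma \ref{bubble} applies with $a=\lambda$.

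Choose $\beta>0$ with $p_1(n+\beta)<2n$. By Lemma \ref{bubble}(i), there is $R_0$ such that $c_m\int_{B_{R_0}}q\geq p_1(n+\beta)$ for large $k$. Since $\cN(q\mathbf 1_{\R^n\setminus B_{R_0}})\leq0$, estimate \eqref{N2} and $H(s)\leq e^{s/p_1}$ give the decay in \eqref{qrad}. By dominated convergence, $M\to2\Lambda_m$. Lemma \ref{bubble}(ii) with $N\geq1/\beta$ then gives $M=2\Lambda_m+O(1/L)$. Finally, by \eqref{N1},
\[
v\geq-c_mM\log(1+S)-C\geq-(1-\theta)L-C>s_0\qquad\text{in }B_S.
\]
Hence $H(v)=f(\gamma+\kappa v)/f(\gamma)$ in $B_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
Let $C_1:=2C_\Omega/c_m$, with $C_\Omega$ as in \eqref{MM}, and let $b_0:=\sup_{t\leq1}f(t)$. Fix $\theta\in(0,1)$ and $\lambda_0>0$ such that
\begin{equation}\label{choice}
(C_1\theta)^p<\frac{2-p}{8n},\qquad\lambda_0b_0\sup_{x\in\Omega}\int_\Omega|G(x,y)|\dd y\leq\frac12.
\end{equation}
Let $v,q$ be given by Lemma \ref{radial}, and set $r:=\mu S=\delta\varepsilon^\theta$. All estimates below hold for $k$ large, depending on $z_1,\ldots,z_J$. Their constants do not depend on $J$ or on these points.

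\emph{Step 1: a truncated problem.} For parameters $d_1,\ldots,d_J$ in the interval $\mathcal I:=[\delta/L,L\delta]$, put
\[
\xi_j:=z_j-d_j\nu(z_j),\qquad\cB_j:=B(\xi_j,r),\qquad D_j:=\Omega\cap B(z_j,\delta^{1/2}).
\]
The sets $D_j$ are disjoint, $\cB_j\subset D_j$, and $r/d_j\leq L\varepsilon^\theta\to0$. Let $R\geq1$ be a constant to be chosen. For $u\in C(\overline\Omega)$, define on $\cB_j$
\[
U_j(x):=\gamma+\kappa v\left(\frac{x-\xi_j}\mu\right),\qquad\chi_j(x):=\chi\left(\frac{x-\xi_j}{R\mu}\right),\qquad\phi_j:=u-u(\xi_j)+\gamma-U_j.
\]
Let $\widehat\phi_j$ be the truncation of $\phi_j$ to $[-\kappa,\kappa]$, and set
\[
h:=\begin{cases}
\lambda f\bigl(U_j+(1-\chi_j)\widehat\phi_j\bigr)&\text{in }\cB_j,\\
\lambda\min\{f(u),\delta^{-1/4}\}&\text{in }D_j\setminus\cB_j,\\
\lambda\min\{f(u),b_0\}&\text{in }\Omega\setminus\bigcup_jD_j.
\end{cases}
\]
For fixed $k$, the function $h$ is bounded uniformly in $(u,d_1,\ldots,d_J)\in C(\overline\Omega)\times\mathcal I^J$, and it depends continuously on these variables in $L^2(\Omega)$. The Green operator is compact from $L^2(\Omega)$ to $C(\overline\Omega)$. Let $\pi$ be the nearest point projection of $\R$ onto $\mathcal I$. By Schauder's theorem, there is a solution of
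\begin{equation}\label{fixed}
u=G\star h,\qquad d_j=\pi\bigl(d_j+\gamma-u(\xi_j)\bigr),\quad j=1,\ldots,J.
\end{equation}
We shall show that none of the truncations is active. Write $u=u_0+\sum_ju_j$, where $u_j:=G\star(h\mathbf 1_{\cB_j})$.

\emph{Step 2: the inner estimate.} On $[\theta\gamma/4,2\gamma]$, the derivative $g'$ is comparable to $1/\kappa$. Hence, for $y=\xi_j+\mu\zeta\in\cB_j$,
\begin{equation}\label{hin}
\lambda f(U_j)=\kappa\mu^{-n}q(\zeta),\qquad|h-\lambda f(U_j)|\leq C\mu^{-n}q(\zeta)\,|\widehat\phi_j|\,\mathbf 1_{\{|\zeta|\geq R\}}.
\end{equation}
In particular, $h\leq C\kappa\mu^{-n}q(\zeta)$ in $\cB_j$, and $\int_{\cB_j}h\leq C\kappa$. The bound $|\nabla_xG|\leq C/|x-y|$ now gives
\begin{equation}\label{others}
|\nabla(u-u_j)|\leq C\delta^{-1/4}\leq\kappa/d_j\qquad\text{in }D_j.
\end{equation}
Let $\Pi:=\sup_{\cB_j}|\nabla\phi_j|$, which is finite. Since $\phi_j(\xi_j)=0$, we have $|\phi_j(y)|\leq\Pi|y-\xi_j|$. We compare $\nabla u_j$, given by \eqref{G2}, with
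\[
\nabla U_j(x)=-c_m\int_{\cB_j}\frac{x-y}{|x-y|^2}\lambda f(U_j(y))\dd y.
\]
By \eqref{hin}, \eqref{others} and \eqref{qrad},
\[
\Pi\leq\frac{C\kappa}{d_j}+C\Pi\sup_{z\in\R^n}\int_{|\zeta|\geq R}\frac{|\zeta|^{1-n-\beta}}{|z-\zeta|}\dd\zeta\leq\frac{C\kappa}{d_j}+CR^{-\beta}\Pi.
\]
For the last inequality, consider separately the regions $|z-\zeta|\geq|\zeta|/2$ and $|z-\zeta|<|\zeta|/2$. The constant $C$ does not depend on $R$. Fixing $R$ large, we obtain
\begin{equation}\label{lip}
|\nabla\phi_j|\leq C\kappa/d_j,\qquad|\phi_j|\leq C\kappa L\varepsilon^\theta\leq\kappa/L\qquad\text{in }\cB_j.
\end{equation}
Thus $\widehat\phi_j=\phi_j$. By \eqref{hin} and \eqref{qrad},
\begin{equation}\label{massj}
\int_{\cB_j}h=\kappa\bigl(2\Lambda_m+O(1/L)\bigr).
\end{equation}

\emph{Step 3: the position of the peaks.} Since $u-u_j$ vanishes at $z_j$, \eqref{others} gives $|(u-u_j)(\xi_j)|\leq\kappa$. By \eqref{G2}, \eqref{massj} and the decay of $q$,
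\[
u(\xi_j)=c_m\log\frac{d_j}\mu\int_{\cB_j}h+O(\kappa)=\gamma+2n\kappa\log\frac{d_j}\delta+O(\kappa).
\]
If $d_j=L\delta$, then $u(\xi_j)>\gamma$, and if $d_j=\delta/L$, then $u(\xi_j)<\gamma$. Both cases contradict \eqref{fixed}. So $d_j$ is interior to $\mathcal I$, and \eqref{fixed} gives $u(\xi_j)=\gamma$. Consequently, $c\delta\leq d_j\leq C\delta$, and $u=U_j+\phi_j$ in $\cB_j$.

\emph{Step 4: the outer estimate.} The $L^2$ norm of $h$ on $D_j\setminus\cB_j$ is $O(\delta^{(n-1)/4})$. Hence $|u_0|\leq\frac12+o(1)$ by \eqref{choice}. Outside $D_j$, \eqref{MM} gives $|u_j|\leq C\kappa\delta^{1/2}=o(1)$. Thus $u\leq1$ and $f(u)\leq b_0$ outside $\bigcup_jD_j$.

Now let $x\in D_j\setminus\cB_j$ and $y\in\cB_j$. By \eqref{MM},
\[
|G(x,y)|\leq C_\Omega\left[\log\left(1+\frac{4d_j}r\right)+\log_+\frac r{2|x-y|}\right].
\]
The first logarithm equals $\theta L/(2n)+O(1)$. Where the second is nonzero, we have $|y-\xi_j|\geq r/2$, and so $h(y)\leq C\kappa r^{-n}$. By \eqref{massj}, $|u_j(x)|\leq C_\Omega\theta\gamma/c_m+C\kappa$. Hence $u(x)\leq C_1\theta\gamma$. By \eqref{rv}, \eqref{logder} and \eqref{choice},
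\[
f(u(x))\leq\exp\bigl(((C_1\theta)^p+o(1))g(\gamma)\bigr)\leq\delta^{-1/4}.
\]
We conclude that $h=\lambda f(u)$ outside $\bigcup_j\cB_j$. The mass of $h$ there is at most $\lambda b_0|\Omega|+o(1)$.

\emph{Step 5: the potential.} Define
\[
V:=\lambda\frac{f(u-\chi_j\phi_j)}{f(u)}\ \text{ in }\cB_j,\qquad V:=\lambda\ \text{ elsewhere}.
\]
Then $h=Vf(u)$, so $u$ solves \eqref{P}, and \eqref{massk} follows from \eqref{massj} and Step 4. The function $V$ is of class $C^1$ and equals $\lambda$ outside the balls $B(\xi_j,2R\mu)$. In these balls, \eqref{lip} and $\mu/\delta=\varepsilon$ give
\[
|\chi_j\phi_j|+\mu|\nabla(\chi_j\phi_j)|\leq C\kappa\varepsilon,\qquad\mu|\nabla u|\leq C\kappa.
\]
Finally, $\log(V/\lambda)=g(u-\chi_j\phi_j)-g(u)$, while $\kappa|g'|+\kappa^2|g''|\leq C$ on $[\theta\gamma/4,2\gamma]$. This proves \eqref{Vk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i)$\Rightarrow$(ii)]
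If (ii) fails, there is a sequence $\gamma_k\to+\infty$ with $\varepsilon_k\leq C\omega(\mu_k)$. Apply Theorem \ref{blowup} with $J=1$. By \eqref{Vk} and the concavity and monotonicity of $\omega$,
\begin{equation}\label{mod}
|V_k(x)-V_k(y)|\leq C\varepsilon_k\min\{1,|x-y|/\mu_k\}\leq C\omega(|x-y|).
\end{equation}
So the potentials $V_k$ belong to a fixed class $\cV(A,\omega)$, whereas $\max u_k\geq\gamma_k\to+\infty$. Hence (i) fails.
\end{proof}

\section{The Brezis--Merle questions and the Gelfand problem}\label{s7}

To treat potentials that vanish, we use the polyharmonic Brezis--Merle inequality \cite[Theorem 1.1]{dOSS2}: for $0<\alpha<\Lambda_m$ and $0\neq h\in L^1(\Omega)$,
\begin{equation}\label{BMineq}
\int_\Omega\exp\left(\frac{\alpha|G\star h|}{\|h\|_{L^1}}\right)\dd x\leq C(\Omega,\alpha).
\end{equation}

\begin{proof}[Proof of Corollary \ref{BMcor}]
For $f(t)=e^t$ we have $\kappa=1$ and $\varepsilon=\mu^{1/2}$. The first sequence in (i) is given by Theorem \ref{blowup} with $J=1$, together with \eqref{mod} for $\omega(r)=r^{1/2}$. Since $C_0$ does not depend on $J$, a diagonal choice with $J\to\infty$ gives the second.

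In (ii), the case $V\geq A^{-1}$ is contained in Theorem \ref{main}. Suppose that $\int_\Omega e^u\leq A$. Let $a:=\Lambda_m/(8A)$, and choose $r_0>0$ with $A\omega(2r_0)\leq a$. Let $x_0\in\Omega$ satisfy $V(x_0)\leq a$. Then $h_1:=Ve^u\mathbf 1_{B(x_0,2r_0)}$ has mass at most $\Lambda_m/4$, so $\int_\Omega e^{2|G\star h_1|}\leq C$ by \eqref{BMineq}. By \eqref{MM}, $u-G\star h_1$ is uniformly bounded in $\Omega\cap B(x_0,r_0)$. Hence $Ve^u$ is uniformly bounded in $L^2(\Omega\cap B(x_0,r_0))$, and \eqref{MM} gives $|u(x_0)|\leq C$.

Thus $u$ is uniformly bounded on $\{V\leq a\}$, and $\psi:=G\star((a-V)_+e^u)$ is uniformly bounded in $C^1(\overline\Omega)$. The function $u+\psi$ solves $(P_{\widetilde V})$ with $\widetilde V:=\max\{V,a\}e^{-\psi}$. This potential belongs to a fixed class $\cV(A',\omega(r)+r)$, and Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gelfand}]
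The constants in \eqref{L1} do not depend on an upper bound for the potential. For $\lambda\geq1$, every solution of $(P_{\lambda V})$ therefore satisfies $u\geq-C$ and $\lambda\int_\Omega Vf(u)d^m\leq C$. Since $f$ has a positive lower bound on $[-C,\infty)$, there is $\lambda^*$ such that no solution exists for $\lambda\geq\lambda^*$. Theorem \ref{main} gives a uniform bound for $\lambda\in[\lambda_1,\lambda^*]$.

By homotopy invariance, for every $\lambda>0$ the map $u\mapsto u-\lambda G\star(Vf(u))$ has Leray--Schauder degree zero on all sufficiently large balls of $C(\overline\Omega)$. For small $\lambda$, its degree on the unit ball is one. Hence there is one solution inside the unit ball and another outside it.
\end{proof}

\end{document}
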